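\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\rel}{\mathfrak r}
\newcommand{\zz}{\mathfrak z}
\newcommand{\bx}{\mathbf x}
\newcommand{\Tb}{\overline T}

\begin{document}

\title{A presentation of the ring of Siegel modular forms of degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ideal of relations between the $19$ generators of the ring of Siegel modular forms of degree $3$ is generated in weights at most $70$. Lercier and Ritzenthaler computed the relations in this range. Their $55$ relations therefore generate the ideal, and the ring has a complete presentation.
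\end{abstract}

\maketitle

\section{Introduction and main results}

Let $R$ be the graded $\CC$-algebra of Siegel modular forms for $\mathrm{Sp}_6(\ZZ)$. Its analogue in degree $2$ has been known by generators and relations since Igusa. In degree $3$, Tsuyumine \cite{Ts} found the Hilbert series and $34$ generators, and Runge \cite{Ru} proved that $R$ is Cohen--Macaulay. Lercier and Ritzenthaler \cite[Th.~3.1]{LR} reduced the generators to a minimal set of $19$. This result was recently recovered by Cl\'ery and van der Geer \cite[Th.~D]{CG}.

Less is known about the relations. By interpolation in the weights up to $70$, Lercier and Ritzenthaler found $55$ of them, of weights $32$ to $58$. They left open whether the list is complete. Their system of parameters gives an Artinian quotient of top weight $114$ with generators of weight at most $28$, and hence only the bound $142$ for the weight of a minimal relation.

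We prove that \emph{there is no minimal relation of weight greater than $70$} (Theorem~\ref{th:main}). It follows that \emph{$R$ is defined by the $19$ generators and the $55$ relations of \cite{LR}} (Corollary~\ref{cor:main}).

The proof studies the quotient of $R$ by seven generators: the six of weight at most $14$, and the form $\chi_{18}$ which defines the hyperelliptic locus. These do not form a regular sequence. However, they have only two common zeros, and the local algebras there are monomial, of lengths $12$ and $8$ (Section~\ref{sec:zeros}). Duality then reduces the problem to multiplying monomials in these two algebras (Section~\ref{sec:rel}). Passing to binary octics and then to products of abelian varieties is Tsuyumine's strategy, and the degenerations of octics that we use also underlie \cite[\S4]{CG}. The duality is that of one-dimensional almost complete intersections, as in \cite{SW,Se}.

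No new machine computation is involved. From \cite{LR}, Theorem~\ref{th:main} uses the generation theorem and four identities printed there. Corollary~\ref{cor:main} also uses their computation of the relations up to weight $70$, which we have not repeated.

\section{Review of the generators}

From now on $R_n$ is the space of forms of \emph{weight $2n$}, and we call $n$ their degree. The sign $\sim$ means equality up to a non-zero constant, or up to a unit in a local ring. A star stands for a constant that may be zero.

\subsection{Generators and identities}

The generators of \cite{LR}, with the normalization printed there in bold, are
\begin{gather*}
\alpha_4,\ \alpha_6,\ \alpha_{10},\ \alpha_{12},\ \alpha'_{12},\ \beta_{14},\ \alpha_{16},\ \beta_{16},\ \chi_{18},\ \alpha_{18},\\
\alpha_{20},\ \gamma_{20},\ \beta_{22},\ \beta'_{22},\ \alpha_{24},\ \gamma_{24},\ \gamma_{26},\ \chi_{28},\ \alpha_{30}.
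\end{gather*}
We write $\bx=(x_2,x_3,x_5,x_6,x_6',x_7)$ for the first six, indexed by degree, and put
\begin{gather*}
\chi=\chi_{18},\quad u=15\alpha_{16}-13\beta_{16},\quad v=25\alpha_{16}-29\beta_{16},\quad w=\alpha_{18}+945\chi_{18},\\
s_{10}=\alpha_{20},\quad s_{15}=\alpha_{30},\quad y_{10}=\gamma_{20},\quad y_{12}=\gamma_{24},\quad y_{13}=\gamma_{26},\quad y_{14}=\chi_{28}.
\end{gather*}
Let $V=V_8\oplus\dots\oplus V_{15}$ be the $12$-dimensional span of $u,v,w$, the $s_i$, the $y_i$, $\beta_{22},\beta_{22}'$ and $\alpha_{24}$. We set
\[
R'=R/(\bx),\qquad T=R/(\bx,\chi).
\]

In the relations of weights $32$ and $34$ displayed in \cite[\S3.2]{LR}, the terms free of $\bx$ add up to $-66913910784\,uv$ and $8712748800\,uw$. So these relations read
\begin{align}
uv&=x_2X_2+x_3X_3+x_5X_5+x_6X_6+x_6'X_6'+x_7X_7,\label{eq:uv}\\
uw&=x_2Y_2+x_3Y_3+x_5Y_5+x_6Y_6+x_6'Y_6'+x_7Y_7.\label{eq:uw}
\end{align}
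Their other terms show that, modulo $(\bx)$,
\begin{equation}\label{eq:XY}
\begin{gathered}
X_2\sim y_{14},\quad X_3\sim y_{13},\quad X_7\sim w-2268\chi,\quad \langle X_6,X_6'\rangle=V_{10},\\
Y_2=0,\quad Y_3\sim y_{14},\quad \langle Y_6,Y_6'\rangle=V_{11}.
\end{gathered}
\end{equation}
The expression of Tsuyumine's form $\delta_{30}$ in \cite[\S3.1]{LR} gives
\begin{equation}\label{eq:delta}
\delta_{30}\equiv *\,x_3y_{12}+*\,x_5y_{10}+*\,x_7\beta_{16}\pmod{x_2,\chi}.
\end{equation}
By \cite[\S4.1]{LR}, the map $\Phi_3$ to invariants of ternary quartics satisfies
\begin{equation}\label{eq:phi}
\Phi_3(y_{14})\sim I_{27}^3I_3,
\end{equation}
where $I_{27}$ is the discriminant and $I_3$ is the cubic invariant.

The ring $R$ is a Cohen--Macaulay domain of dimension $7$ \cite[Cor.~6.3]{Ru}. Its Hilbert series \cite[\S2.2]{LR} has a palindromic numerator, and has degree $2$ as a rational function in our grading. By Stanley's criterion \cite{St}, $R$ is Gorenstein with canonical module $R(2)$. The product of this series by $(1-t^2)(1-t^3)(1-t^5)(1-t^6)^2(1-t^7)(1-t^9)$ is
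\begin{equation}\label{eq:hilb}
1+2t^8+t^9+2t^{10}+2t^{11}+2t^{12}+t^{13}+t^{14}+t^{15}+2t^{16}+t^{17}+3t^{18}+2t^{19}+\cdots.
\end{equation}

\subsection{Restriction to products}

Let $E_4,E_6,\Delta$ be the usual elliptic modular forms. Let $\psi_4,\psi_6,\chi_{10},\chi_{12}$ be Igusa's generators of even weight on $\HH_2$ \cite{Ig62}, normalized to restrict to $E_4\otimes E_4$, $E_6\otimes E_6$, $0$, $\Delta\otimes\Delta$ on $\HH_1^2$.

The ring $R$ contains no cusp form of weight less than $12$, and its cusp forms of weight $12$ are the multiples of $x_6$ \cite{Ts}. The Fourier coefficients in \cite[\S3]{CFG} show that $x_6$ is non-zero on $\HH_1^3$. Comparing dimensions, the Siegel operator is bijective in weights $4,6,10$, and $R_6$ restricts isomorphically onto the symmetric forms of weight $12$ on $\HH_1^3$. We may therefore rescale the $x_i$, and modify $x_5$ and $x_6'$ by polynomials in the others, so that on $\HH_1\times\HH_2$
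\begin{equation}\label{eq:witt}
\begin{gathered}
x_2=E_4\psi_4,\quad x_3=E_6\psi_6,\quad x_5=E_4E_6\chi_{10},\quad x_6=\Delta\chi_{12},\\
x_6'=E_4^3\chi_{12}+\Delta\,(\psi_4^3-\psi_6^2)/1728 .
\end{gathered}
\end{equation}
This does not affect the ideal $(\bx)$ or the statements \eqref{eq:uv}--\eqref{eq:delta}.

Let $z_1,z_2$ be coordinates normal to $\HH_1\times\HH_2$. Modular forms are even in $(z_1,z_2)$. We write $\zz$ for the ideal $(z_1^2,z_1z_2,z_2^2)$ of even functions.

Six even theta constants vanish on $\HH_1\times\HH_2$, namely those whose characteristic is odd on both factors. When the second factor is a Jacobian, their linear terms correspond to its six Weierstrass points and are pairwise independent. Any three of these characteristics are azygetic, so a maximal syzygetic set contains at most two of them. The definitions of the generators as sums of theta monomials \cite[Table~3]{LR} then give
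\begin{equation}\label{eq:ord}
y_{10},\,y_{12},\,y_{13}\in\zz^2,\qquad \chi\in\zz^3,\qquad y_{14}\in\zz^4 .
\end{equation}

\subsection{Binary octics}

We write octics as $F=\sum_{k=0}^8e_kX^k$, with discriminant $D$. Their ring of invariants has generators $J_2,\dots,J_{10}$ and five defining relations, of degrees $16$ to $20$. The invariants $J_2,\dots,J_7$ form a system of parameters \cite{Sh}.

We use Tsuyumine's generators, which are denoted $I_k$ in \cite[\S3]{Lo}. Among them, $J_6,\dots,J_{10}$ vanish on octics with a triple root. In terms of normalized transvectants, with $k=(F,F)_6$, one has \cite[Th.~4.1]{Lo}
\begin{equation}\label{eq:J}
J_2\sim(F,F)_8,\qquad J_3\sim(F,(F,F)_4)_8,\qquad J_4\sim294\,(k,k)_4-25\,(F,F)_8^2 .
\end{equation}
Igusa's homomorphism $\rho$ \cite{Ig67} has kernel $(\chi)$ and maps $R_n$ to invariants of degree $3n$. Tsuyumine proved that (see \cite[\S3]{Lo})
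\begin{equation}\label{eq:rho}
\begin{gathered}
\rho(x_2)\sim J_6,\quad \rho(x_3)\sim J_9,\quad \rho(x_6)\sim DJ_4,\quad \rho(x_7)\sim DJ_7,\\
\rho(y_{10})\sim D^2J_2,\quad \rho(\delta_{30})\sim D^3J_3 .
\end{gathered}
\end{equation}
Let $\Theta_k\in R_{2k}$ be the sum of the $8k$-th powers of the even theta constants. These forms have no common zero on the Satake compactification, so $R$ is integral over the algebra they generate. Thomae's formula gives
\begin{equation}\label{eq:thomae}
\rho(\Theta_k)\sim\sum\bigl(\operatorname{disc}G\cdot\operatorname{disc}G'\bigr)^k,
\end{equation}
where the sum runs over the $35$ factorizations $F=GG'$ into two quartics. In particular $\rho(R_+)$ vanishes on octics with a triple root.

We shall often use that an invariant of degree $d$ is also homogeneous of degree $d$ when $e_k$ is given degree $5-k$.

\begin{lemma}\label{lem:oct}
Consider the octics with $e_6=e_4=0$ and $e_5=1$.
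\begin{enumerate}
\item $J_2,\dots,J_5$ are algebraically independent on $e_7=e_8=0$.
\item At $X^5+1$ we have $\partial J_7/\partial e_8\neq0$. Moreover $dJ_3\sim3\,de_2-98\,de_7$ and $dJ_8$ are independent combinations of $de_2,de_7$.
\item Let $F=\lambda_8t^3X^8+\lambda_7t^2X^7+X^5+jX^3+\lambda_2t^2X^2+1$, with constants $\lambda_k$ such that $4\lambda_7^3+27\lambda_8^2\ne0$. Then
\[
\pi(f)=t^{-n}\rho(f)(F)\qquad(f\in R_n)
\]
defines a homomorphism $R\to\CC[t,j]$ with $\pi(R_+)\not\subset(t,j)$. Also $D(F)\sim t^6$ in $\CC[[t,j]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $J_2\sim e_3$ and $J_3\sim e_2$. The octics $X^5+X$ and $X^5+1$ are not nullforms, so $J_4$ involves $e_1$ and $J_5$ involves $e_0$.

(2) The octic $X^5+1$ is stable, with stabilizer $\pm1$ in $\mathrm{SL}_2$, and our family is transverse to its orbit. By Luna's slice theorem \cite{Lu}, the $dJ_k$ span the cotangent space of the family. By degrees modulo $5$, only $dJ_2,dJ_7$ involve $de_3,de_8$, and only $dJ_3,dJ_8$ involve $de_2,de_7$. The differential $dJ_7$ does not involve $de_3$, since $J_7=0$ on $e_7=e_8=0$. The formula for $dJ_3$ follows from \eqref{eq:J}.

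(3) For small $j$ and $t\to0$, three roots tend to $\infty$ with mutual distances of exact order $t$. The other five remain distinct and finite. Hence $D$ has order $6$, and the least order of the $35$ products in \eqref{eq:thomae} is $2$. The assertions follow because $R$ is integral over the algebra of the $\Theta_k$.
\end{proof}

\section{The common zeros of seven generators}\label{sec:zeros}

\subsection{Two points}

Let $P_{15}$ and $P_{10}$ be the products of the Jacobian of $Y^2=X^5+1$ with the elliptic curves of invariant $0$ and $1728$ respectively. Their automorphism groups are $\mu_6\times\mu_{10}$ and $\mu_4\times\mu_{10}$. At $P_e$, the square of the determinant of the action on differentials has kernel $\{\pm1\}^2$ and image $\mu_e$. So $R_n$ vanishes at $P_e$ unless $e$ divides $n$. By \eqref{eq:ord}, the only generator that does not vanish at $P_e$ is $s_e$.

\begin{proposition}\label{prop:points}
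The only points of $\operatorname{Proj}T$ are $P_{15}$ and $P_{10}$.
\end{proposition}

\begin{proof}
A zero of $\chi$ is a boundary point, a product, or the Jacobian of a smooth hyperelliptic curve \cite{Ig67}. On the boundary, $x_2,x_3,x_5,x_6'$ become $\psi_4,\psi_6,\chi_{10},\chi_{12}$, which have no common zero. At a product where $\bx=0$, \eqref{eq:witt} gives first $\chi_{12}=0$, then $\psi_4=\psi_6=0$, and then $E_4E_6=0$. These are the two points.

It remains to exclude an octic $F$ with $D\ne0$ at which $\rho(\bx)=0$. By \eqref{eq:delta} and \eqref{eq:rho}, it satisfies
\begin{equation}\label{eq:five}
J_3=J_4=J_6=J_7=J_9=0 .
\end{equation}

\emph{Step 1: we may assume that $J_5=0$.} Substitute \eqref{eq:five} in the five relations and in expressions for $\rho(x_5)$ and $\rho(x_6')$. This gives seven polynomials in $J_2,J_5,J_8,J_{10}$, of degrees between $15$ and $20$. By Lemma~\ref{lem:oct}(1) they lie in the ideal $(J_8,J_{10})$. So does the corresponding expression for $D$, which has degree $14$ and therefore does not involve $J_5$.

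Evaluate at the octic $\varepsilon(3X^7+98X^2)+X^5+jX^3+1$ over $\CC[\varepsilon,j]/(\varepsilon^2,j^2)$. Here $J_4=J_6=J_9=0$ by degrees modulo $5$. Also $J_7=0$, since $J_7$ is a constant multiple of $j$ that vanishes for $\varepsilon=0$. By Lemma~\ref{lem:oct}, with $\varepsilon=t^2$, we have $J_3=\rho(x_5)=\rho(x_6')=0$, while $J_2\sim j$, $J_5\sim1$ and $J_8\sim\varepsilon$. After subtracting a multiple of $J_2J_8$ from $J_{10}$, we also have $J_{10}=0$. Hence none of the seven polynomials contains a monomial $J_5^kJ_8$ or $J_5^kJ_2J_8$.

In particular $\rho(x_5)$ reduces to $*J_5J_{10}$. This constant is non-zero. Indeed the nodal octic $X^6+X$ defines a boundary point, and all its invariants of degree prime to $5$ vanish, so $x_5$ cannot vanish there.

Suppose that $J_5(F)\ne0$. Then $J_{10}(F)=0$. Once $J_{10}=0$, our polynomials of even degree do not involve $J_5$, and those of odd degree are divisible by $J_5$. Replacing the value of $J_5$ by $0$ gives another solution, with the same $D$.

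\emph{Step 2: a normal form.} All invariants of odd degree now vanish at $F$, so an element of finite order of $\mathrm{SL}_2$ maps $F$ to $-F$. After diagonalization it multiplies $e_k$ by $\eta^{k-4}$. If $e_7\neq0$, then $\eta^3=-1$ and $F$ is odd. Otherwise $e_8\ne0$, so $\eta^4=-1$ and $F=e_8X^8+e_0$. This is equivalent to the odd form $(X+1)^8-(X-1)^8$. So we may take
\[
F=X(X^2-t_1)(X^2-t_2)(X^2-t_3).
\]
Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the $t_i$. Put $L=\sigma_1\sigma_2-9\sigma_3$ and $\delta=\prod_{i<j}(t_i-t_j)^2$, so that $D\sim\sigma_3^3\delta^2$.

On odd octics, invariants are polynomials in $e_1e_7$, $e_3e_5$ and $e_1e_5^3+e_7e_3^3$. Thus an invariant of degree $2m$ is a form of degree $m$ in $\sigma_3,L,\delta$, where $\delta$ counts twice. From \eqref{eq:J},
\[
J_4\sim2304\sigma_3^2+608\sigma_3L+24L^2-15\delta .
\]
The $35$ products in \eqref{eq:thomae} are $\sigma_3$ times the following quantities, where $\{i,j,k\}=\{1,2,3\}$ and $r_i$ runs over the square roots of $t_i$:
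\[
\begin{array}{ll}
64\,t_i^2(t_j-t_k)^4&\text{(3 terms)},\\
4\,(r_i-r_j)^4(t_i-t_k)^2(t_j-t_k)^2&\text{(12 terms)},\\
16\,t_i^2(t_i-t_j)^2(t_j-t_k)^2&\text{(6 terms, each taken twice)},\\
(r_1-r_2)^4(r_1-r_3)^4(r_2-r_3)^4&\text{(8 terms)}.
\end{array}
\]
Their sum is $24(4L^2+5\delta)$, as one checks on $t_1=t_2$ and on $t_3=0$.

\emph{Step 3: the contradiction.} Since $\Theta_1,\Theta_3\in(\bx)$, the octic $F$ lies on the curve $5\delta=-4L^2$, and the sum $\Sigma$ of the cubes of the $35$ quantities vanishes at $F$. On this curve
\begin{equation}\label{eq:quad}
J_4\sim576\sigma_3^2+152\sigma_3L+9L^2 ,
\end{equation}
and $\Sigma$ is a binary sextic in $\sigma_3,L$ with rational coefficients. We evaluate $\Sigma$ at two places.

Near $L=0$ the curve is parametrized by $t_i=1+\omega^i\varepsilon+O(\varepsilon^2)$, where $\omega$ is a primitive cube root of unity. Up to cube roots of unity, nine of the quantities start with $576\varepsilon^4$ and eighteen with $144\varepsilon^4$. The others have higher order. Since $\delta$ starts with $-27\varepsilon^6$, the ratio $\Sigma/\delta^2$ tends to $4752\cdot512$.

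At $\sigma_3=0$ take $t_3=0$, $t_1t_2=9$ and $(t_1+t_2)^2=20$. Then $\delta=-1296$, $L^2=1620$, and
\[
\Sigma=66\cdot9^6\,(-16^3\cdot478+2\cdot1318912-4^4\cdot16^3)=-4752\,\delta^2L^2 .
\]

On the curve we therefore have $\Sigma=4752\,\delta^2(512\sigma_3^2+\kappa\,\sigma_3L-L^2)$ with $\kappa$ rational. The form \eqref{eq:quad} has discriminant $2^6\cdot37$, so it is irreducible over $\mathbb Q$. It is not proportional to $512\sigma_3^2+\kappa\,\sigma_3L-L^2$. Hence the two forms have no common zero, and $F$ does not exist.
\end{proof}

\subsection{The local algebras}

For $e=15,10$, let $(\mathcal O_e,\m)$ be the completion of $R/(s_e-1)$ at its unique point above $P_e$. It is graded by $\ZZ/e$. It is the ring of power series on $\HH_3$, at a period matrix of $P_e$, that are invariant under $\{\pm1\}^2$, that is, even in $(z_1,z_2)$.

The forms $\psi_4,\psi_6,\chi_{12}$ give local coordinates on $\HH_2$, and $E_4$ or $E_6$ gives one on $\HH_1$. We adjust these by units and extend them to homogeneous elements of $\mathcal O_e$, keeping their names. We choose $z_1,z_2$ to be eigenvectors. Then $\m$ has seven generators, subject only to $z_1^2\cdot z_2^2=(z_1z_2)^2$. Their degrees are
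\[
\begin{array}{c|ccccccc}
&E_4\text{ or }E_6&\psi_4&\psi_6&\chi_{12}&z_1^2&z_1z_2&z_2^2\\\hline
e=15&5&12&3&6&8&2&11\\
e=10&5&2&8&6&3&7&1
\end{array}
\]
The first four columns come from the weights, by the Chinese remainder theorem. For the last three, note that the $z_iz_j$ transform like the products of the coordinate on $\HH_1$ with the three coordinates on $\HH_2$.

The generators of $R$ other than $s_e$ generate $\m$. So we have the following \emph{spanning property}: each of the seven coordinates is the linear term of a generator of the same degree modulo $e$.

Let $\pi:R\to\CC[t,j]$ be a homomorphism with $\pi(R_+)\not\subset(t,j)$. Suppose that it is graded modulo $e$, for some degrees of $t$ and $j$. By Proposition~\ref{prop:points}, the origin maps to $P_e$. After multiplication by $\pi(s_e)^{-n/e}$ on $R_n$, the map extends to a graded local homomorphism $\mathcal O_e\to\CC[[t,j]]$, again denoted $\pi$.

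\begin{proposition}\label{prop:local}
Put $a=z_1^2$, $b=z_2^2$, $c=\psi_4$ at $P_{15}$, and $p=\psi_6$, $q=z_2^2$ at $P_{10}$. Then
\begin{align*}
A_{15}&:=\mathcal O_{15}/(\bx,\chi)=\CC[a,b,c]/(ab,\,b^2,\,c^3,\,a^3),&&\deg(a,b,c)=(8,11,12),\\
A_{10}&:=\mathcal O_{10}/(\bx,\chi)=\mathcal O_{10}/(\bx)=\CC[p,q]/(p^2,\,q^4),&&\deg(p,q)=(8,1).
\end{align*}
There are a basis $B,B'$ of $V_{11}$ and an element $C\in V_{12}$ such that the images in $A_{15}\times A_{10}$ are as follows, where every monomial without a star has a non-zero coefficient:
\begin{equation}\label{eq:table}
\begin{array}{lll}
u=(bc,\ p),&v=(a+*bc,\ p),&w=(c^2,\ pq),\\
s_{10}=(*a^2c^2,\ 1),&y_{10}=(*a^2c^2,\ pq^2),&s_{15}=(1,\ 0),\\
B=(b,\ *pq^3),&B'=(0,\ q+*pq^3),&C=(c,\ 0),\\
y_{12}=(0,\ q^2),&y_{13}=(*a^2c,\ *q^3),&y_{14}=(0,\ 0).
\end{array}
\end{equation}
\end{proposition}

The monomial bases of the two algebras, sorted by degree, are
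\[
\begin{array}{c|cccccccccc}
n\bmod15&0&1&2&5&8&9&10&11&12&13\\\hline
A_{15}&1&a^2&ac^2&ac,\,bc^2&a,\,bc&c^2&a^2c^2&b&c&a^2c
\end{array}
\]
\[
\begin{array}{c|cccccc}
n\bmod10&0&1&2&3&8&9\\\hline
A_{10}&1,\,pq^2&q,\,pq^3&q^2&q^3&p&pq
\end{array}
\]

\begin{proof}
\emph{The algebra at $P_{15}$.} By the spanning property, $x_2,x_3,x_5,x_6$ can replace the coordinates of the same degrees. Thus
\[
\mathcal O_{15}/(x_2,x_3,x_5,x_6)=\CC[[a,b,c]]/(g),
\]
where $g=ab-(z_1z_2)^2$ and $z_1z_2$ has become a series without linear term. The series $g,x_7,x_6',\chi$ have degrees $4,7,6,9$. We claim that they contain $ab,b^2,c^3,a^3$ respectively.

For $x_6'$ this follows from \eqref{eq:witt}. The leading term of $\chi$ in $z_1,z_2$ is a sextic with distinct roots. By its degree it is a combination of $z_1^6$ and $z_1z_2^5$. So $\chi$ contains $a^3$. It does not contain $c^2$, by \eqref{eq:ord}.

For $x_7$, apply Lemma~\ref{lem:oct}(3) to $t^3X^8+X^5+1$. The map $\pi$ is graded modulo $15$ with $\deg t=11$. By \eqref{eq:rho} and Lemma~\ref{lem:oct}(2), $\pi(x_7)\sim t^{6+3-7}=t^2$. By their degrees, all coordinates other than $b$ map into $(t^3)$. Hence $x_7$ contains $b^2$.

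The only monomial of degree $4,6,7$ or $9$ outside $(ab,b^2,c^3,a^3)$ is $c^2$. So the four series lie in this ideal. They generate it by Nakayama's lemma, since the four degrees are distinct.

\emph{The algebra at $P_{10}$.} The forms $x_2,x_5,x_6$ have non-zero linear terms by \eqref{eq:witt}. So do $x_7$ and $x_3$, by the spanning property and because $y_{13}\in\zz^2$. We take these five forms and $p,q$ as coordinates. The quotient by the five forms is $\CC[[p,q]]/(g')$, where $g'=z_1^2q-(z_1z_2)^2$.

In this quotient, degrees show that $z_1^2$ is divisible by $q$, and that $z_1z_2$ lies in $(pq,q^7)$. Thus $g'\in(q^2)$ and $\chi\in(q^3)$. By \eqref{eq:witt}, $x_6'$ contains $p^2$. We now show that $g'$ contains $q^4$.

On the octics $e_7X^7+e_5X^5+e_2X^2+e_0$, an invariant of degree $6$ is a combination of $(e_7e_5e_0)^2$, $e_7e_5^3e_2e_0$ and $e_5^4e_2^2$. The invariant $J_6$ vanishes for $e_7=0$. It also vanishes at $3X^7-7X^5+7X^2-3$, which has a triple root at $1$. It is therefore divisible by $49e_7e_0-9e_5e_2$.

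Apply Lemma~\ref{lem:oct}(3) to $t^2(9X^7+49X^2)+X^5+jX^3+1$. The map $\pi$ is graded modulo $10$ with $\deg(t,j)=(1,8)$, and $\pi(y_{10})\sim t^2j$. For $j=0$ we have
\[
\pi(x_2)=\pi(\chi)=\pi(y_{10})=0,\qquad \pi(\delta_{30})\sim t^{18+2-15}=t^5 ,
\]
and an element of degree $d\in\{0,\dots,9\}$ maps into $t^d\,\CC[[t^{10}]]$. So \eqref{eq:delta} forces $\pi(x_3)\sim t^3$ and $\pi(y_{12})\sim t^2$. Since $\pi(x_2)=0$, it follows that $\pi(q)\sim t$ and that $y_{12}$ contains $q^2$.

From $z_1^2q=(z_1z_2)^2$ we now get $\pi(z_1^2)\in(t^{13})$. The expansion of $z_1^2$ in our coordinates contains $x_3$. The only other monomial whose image has order $3$ is $q^3$. So $z_1^2$ contains $q^3$, and $g'$ contains $q^4$. As before, degrees and Nakayama's lemma give $(g',x_6')=(p^2,q^4)$, and this ideal contains $\chi$.

For variable $j$, degrees show that $\pi$ induces a map $A_{10}\to\CC[t,j]/(t^3,j^2)$. It does not kill $y_{10}$. Hence $y_{10}\sim pq^2$.

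\emph{The remaining generators.} At $P_{15}$, the elements $x_6',x_7,w$ lie in $\m^2$. The coefficient of $x_6b$ in \eqref{eq:uw} shows that $Y_6$ has no term $b$. At $P_{10}$, the elements $x_6'-1728x_6$ and $w$ lie in $\m^2$. The coefficient of $x_6q$ in \eqref{eq:uw} shows that $Y_6+1728Y_6'$ has no term $q$.

Let $B',B\in V_{11}$ be congruent modulo $(\bx)$ to $Y_6$ and $Y_6+1728Y_6'$ respectively. By the spanning property, $B$ contains $b$ and $B'$ contains $q$. So $Y_6'$ contains both. Similarly, the coefficient of $x_6$ in \eqref{eq:uv} shows that $X_6+1728X_6'$ vanishes at $P_{10}$. So $X_6'$ does not vanish there.

In the quotient $\CC[[b,c]]/(b^2)$ of $\CC[[a,b,c]]/(g)$ we have $x_7=0$, $u\in(bc)$ and $w\in(c^2)$, by degrees. There \eqref{eq:uw} becomes $uw\sim bc^3$. So $u$ contains $bc$ and $w$ contains $c^2$. Since $uw=0$ in $A_{15}$, the form $u$ has no term $a$. By the spanning property, $v$ has one.

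In the quotient $\CC[[p,q]]/(q^2)$ of $\CC[[p,q]]/(g')$, the two relations become $uv\sim p^2$ and $uw\sim p^2q$. This gives the second components of $u,v,w$.

Finally, $y_{12}$ has no term $c$ by \eqref{eq:ord}. So $\alpha_{24}$ has one, and we take $C=\alpha_{24}-*y_{12}$. The other entries are forced by degrees.
\end{proof}

\subsection{A higher order term}

We need one quotient of $R'$ that sees further than $A_{15}$. Let $\mathfrak j\subset\CC[[a,b,c]]$ be the ideal of the monomials that divide none of $a^5c$, $a^2c^3$, $b^2$. No divisor of these has degree $4$, so $g\in\mathfrak j$. Hence $R'$ maps to
\[
\Lambda=\CC[[a,b,c]]/(\mathfrak j,\,x_6',\,x_7).
\]
Modulo $\mathfrak j$ we have $x_6'\sim c^3+*a^3c$ and $x_7\sim b^2+*a^5c+*a^2c^3$. So a basis of $\Lambda$ consists of $b$, the $a^i$ and $a^ic$ with $i\le5$, and the $a^ic^2$ with $i\le2$.

\begin{lemma}\label{lem:Lambda}
In $\Lambda$ we have $u=y_{12}=0$, $v\sim a$, $\chi\sim a^3$, $w\sim c^2+*a^3$, $y_{13}=*a^2c$ and $y_{14}\sim a^4c$.
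\end{lemma}

\begin{proof}
Only the last assertion is new. Consider the ternary quartics
\[
G=Y^2W^2+X^3W+XY^3+jX^4+t^3W^4 .
\]
For $t=0$ and small $j$, the only singularity is an ordinary cusp at $(0:0:1)$. So $I_{27}(G)\sim t^6$ near the origin. The only term of $I_3$ that survives is the coefficient of $X^4$ times the square of that of $Y^2W^2$. So $I_3(G)\sim j$.

Put $W=1$, $X=tX'$ and $Y=t^{3/2}Y'$. The stable limit as $t\to0$ is the normalization of the cuspidal curve with the elliptic tail $Y'^2+X'^3+1=0$. If $\omega=dX/G_Y$, then $t^{1/2}\omega,\ X\omega,\ Y\omega$ extends to a basis of regular differentials on this limit. Hence $\pi(f)=t^{-n}\Phi_3(f)(G)$, for $f\in R_n$, defines a homomorphism $R\to\CC[t,j]$ with $\pi(R_+)\not\subset(t,j)$.

Invariance under diagonal matrices shows that $\pi$ is graded modulo $15$, with $\deg(t,j)=(8,12)$. By \eqref{eq:phi}, $\pi(y_{14})\sim t^4j$. Now $y_{14}\in\zz^4$, and degrees show that $\pi(z_1z_2)$ and $\pi(z_2^2)$ lie in $(t,j)^3$. So the only term of $y_{14}$ that can produce $t^4j$ is $z_1^8\psi_4$, and this term must occur.

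In $\Lambda$ we have $\zz^4\subset(a^4)$, and the part of degree $14$ is spanned by $a^4c$. The only term of $\zz^4$ that contributes to it is again $z_1^8\psi_4$.
\end{proof}

\section{A complete set of relations}\label{sec:rel}

\subsection{Duality}

By Proposition~\ref{prop:points}, $T$ has dimension $1$. Put
\[
Q^{15}=T[1/s_{15}],\qquad Q^{10}=T[1/s_{10}],\qquad Q=Q^{15}\times Q^{10}.
\]
Then $Q^e_n$ is the part of $A_e$ of degree $n\bmod e$. Let $N$, $\Tb$ and $E$ be the kernel, image and cokernel of $T\to Q$. Thus $N$ and $E$ are the local cohomology modules $H^0_{R_+}(T)$ and $H^1_{R_+}(T)$.

The seven elements $\bx,\chi$ have total degree $38$ and generate an ideal of grade $6$. So their Koszul homology on $R$ consists only of $T$ and
\[
H:=H_1(\bx,\chi;R)\cong\operatorname{Ext}^6_R(T,R)(-38).
\]
There are perfect pairings, compatible with multiplication by $R$,
\begin{equation}\label{eq:dual}
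H_n\times E_{40-n}\to\CC,\qquad N_n\times N_{40-n}\to\CC .
\end{equation}
The first is local duality over $R$, whose canonical module is $R(2)$.

The second is the self-duality of \cite[Th.~4.7]{SW}, whose proof we recall. The first pairing embeds $H$ in the graded dual of $Q$, so $H$ is Cohen--Macaulay of dimension $1$. The self-duality of the Koszul complex then gives an exact sequence
\[
0\to\operatorname{Ext}^7_R(T,R(2))\to T(40)\to\operatorname{Ext}^6_R(H,R(2))\to0 .
\]
The first term is the dual of $N$, and the last has positive depth. So the dual of $N$ is $N(40)$.

\begin{lemma}\label{lem:onto}
We have $\Tb_n=Q_n$ for $n\ge14$.
\end{lemma}

\begin{proof}
By \eqref{eq:table}, a basis of $Q^{15}_{14}\oplus\dots\oplus Q^{15}_{28}$ is
\[
s_{15},\ v^2,\ vw,\ uC,\ vC,\ s_{15}u,\ s_{15}v,\ s_{15}w,\ v^2w,\ s_{15}B,\ s_{15}C,\ v^2C,
\]
and a basis of $Q^{10}_{14}\oplus\dots\oplus Q^{10}_{23}$ is
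\[
s_{10}u,\ s_{10}w,\ s_{10}^2,\ uy_{12},\ s_{10}B',\ wy_{12},\ s_{10}y_{12},\ B'y_{12}.
\]
Each of these products vanishes in the other factor. Multiplying by powers of $s_{15}$ and $s_{10}$ gives the higher degrees.
\end{proof}

Hence $H_n=0$ for $n\le26$, and \eqref{eq:hilb} gives $\dim T_n$ for $n\le19$. Consider the exact sequence
\begin{equation}\label{eq:les}
H_1(\bx;R)(-9)\xrightarrow{\ \chi\ }H_1(\bx;R)\to H\to\operatorname{Ann}_{R'}(\chi)(-9)\to0,
\end{equation}
whose last map takes the $\chi$-component of a cycle. It shows that $H_1(\bx;R)_n$ is zero for $n\le26$ and embeds in $H_n$ for $n\le35$. It also shows that multiplication by $\chi$ is injective on $R'_m$ for $m\le17$.

By \eqref{eq:uv} and \eqref{eq:uw}, $(wX_i-vY_i)_i$ is a cycle of degree $25$ on $\bx$. It is therefore a boundary, and its components lie in $(\bx)$. By \eqref{eq:XY},
\begin{equation}\label{eq:derived}
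wy_{14}=0,\qquad wy_{13}\sim vy_{14}\qquad\text{in }R'.
\end{equation}
Since $vy_{14}\sim a^5c\ne0$ in $\Lambda$, \emph{the coefficient of $a^2c$ in $y_{13}$ is non-zero}.

Now \eqref{eq:table} shows that $N_n=0$ for $n\le13$. The series \eqref{eq:hilb}, Lemma~\ref{lem:onto} and \eqref{eq:dual} give
\begin{equation}\label{eq:N}
\begin{array}{c|ccccccc}
n&14,\,26&15,\,25&16,\,24&17,\,23&18,\,22&19,\,21&\ge27\\\hline
\dim N_n&1&0&1&0&2&1&0
\end{array}
\end{equation}

\begin{proposition}\label{prop:H}
The module $H$ is generated in degrees at most $35$.
\end{proposition}

\begin{proof}
By \eqref{eq:dual}, we must show that $E$ has no socle in degrees $k\le4$. Let $\eta=(\eta',\eta'')\in Q_k$ satisfy $V\eta\subset\Tb$. If $k=0$, we subtract a constant so that $\eta'=0$. We show that $\eta=0$, using the following consequences of \eqref{eq:table}.
\begin{enumerate}
\item[(i)] $\Tb_m\cap Q^{10}=0$ for $m\le9$, and $(0,pq^3)\notin\Tb_{11}$.
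\item[(ii)] $\Tb_m\cap Q^{15}=0$ for $m\le10$, $m\neq8$. Every non-zero element of $\Tb_8\cap Q^{15}$ contains $a$.
\end{enumerate}

First, (i) gives $\eta''=0$. For $k<0$, consider $s_{10}\eta$. It lies in $Q^{10}$ unless $15$ divides $k$, and in that case $\Tb_{k+10}=0$. For $k=0$, consider $u\eta$ and then $B'\eta$. For $k=1$, consider $u\eta$ and then $s_{10}\eta$. For $k=2$ use $w\eta$, and for $k=3$ use $u\eta$. Finally $Q_4=0$.

Suppose that $\eta'\neq0$. Applying (ii) to $s_{15}\eta$ gives $k=-7$ or $k\ge-4$. Up to scalars, the possibilities are as follows.
\[
\begin{array}{c|cccccc}
k&-7&-4&-3&-2&1&2\\\hline
\eta'&a+*bc&b&c&a^2c&a^2&ac^2\\
\text{multiplier}&v&w&u&C&w&v\\
\text{product}&a^2&bc^2&bc^2&a^2c^2&a^2c^2&a^2c^2
\end{array}
\]
Each product is non-zero and has degree $1$, $5$ or $10$. This contradicts (ii).
\end{proof}

\subsection{The torsion module}

We now describe $N$ in degrees at least $21$.

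\begin{lemma}\label{lem:ann}
In $R'$ the following hold.
\begin{enumerate}
\item If $y\in R'_{20}$ vanishes at $P_{10}$ and $\chi y=0$, then $y=0$.
\item $\chi vy_{14}\ne0$.
\item $u^3\ne0$ and $uy_{14}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A class $h\in H_n$ is a linear form on $Q_{40-n}$ that kills $\Tb_{40-n}$. Its localization at $P_e$ is its restriction to $Q^e$.

At $P_{10}$ the sequence $\bx$ is regular and $\chi\in(\bx)$. So the classes coming from $H_1(\bx;R)$ vanish on $Q^{10}$. Also, the $\chi$-component identifies the localization of $H$ at $P_{10}$ with $Q^{10}(-9)$. If this component of $h$ is zero, then $h$ kills $Q^{10}$. If it is nilpotent, then $h$ kills the socle element $pq^3$.

By \eqref{eq:table},
\[
Q_{11}=\Tb_{11}+\CC\,(0,pq^3),\qquad Q_9=\Tb_9+Q^{10}_9,\qquad Q_8=\Tb_8+Q_8^{10}.
\]
Together with \eqref{eq:les}, the first equality gives (1). The second gives (2), because $vy_{14}$ is zero in $Q^{10}$ and non-zero in $\Lambda$. The third gives $H_1(\bx;R)_{32}=0$.

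For (3), let $y$ be $u^2$ or $y_{14}$, and suppose that $uy=\sum x_iM_i$ in $R$. By \eqref{eq:uv}, $\xi=(yX_i-vM_i)_i$ is a cycle on $\bx$, of degree $32$ or $30$. We claim that it is a boundary. In degree $32$ this has just been shown.

In degree $30$, it suffices to show that the class of $\xi$ in $H$ vanishes at $P_{15}$. In this degree the localization of $H$ at $P_{15}$ is a line, dual to $Q^{15}_{10}$. Taking the $x_7$-component in $A_{15}$ is injective on this line. Indeed, rewrite the syzygy $a\cdot b^2-b\cdot ab=0$ in terms of the generators $g,x_7,x_6',\chi$ of $(ab,b^2,c^3,a^3)$. This yields a local cycle of degree $0$ modulo $15$ whose $x_7$-component contains $a$.

So we must check that $\xi_7=0$ in $A_{15}$. In $\CC[[a,b,c]]/(\mathfrak j,x_6')$ we have $u=0$, hence $x_7M_7=0$, while $x_7\neq0$. So $M_7\in R_{15}$ vanishes at $P_{15}$, which means that $M_7\in(\bx)$. As $y_{14}=0$ in $A_{15}$, the claim follows.

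In both cases we now have $\xi_7=0$ in $R'$. Since $wy=0$, \eqref{eq:XY} gives $\chi y\sim vM_7$. The element $vM_7$ lies in $\langle v^2\chi,v^2w\rangle$ or in $\langle vs_{15}\rangle$. These spaces embed in $\Lambda$, where $\chi y=0$. So $\chi y=0$ in $R'$, and hence $y=0$ since $\deg y\le17$. This is a contradiction: $y_{14}\ne0$ in $\Lambda$, and $u^2,v^2$ span the two-dimensional space $T_{16}$.
\end{proof}

\begin{proposition}\label{prop:N}
We have $N_{22}=V_8N_{14}$, $N_{24}=uN_{16}$ and $N_{26}=vN_{18}$. The line $N_{21}$ is spanned by an element $vy_{13}+*wy_{12}$.
\end{proposition}

\begin{proof}
Note that $y_{14}\in N_{14}$ and $u^2\in N_{16}$. We use the dimensions \eqref{eq:N}.

Suppose that $(\lambda u+\mu v)y_{14}=0$ in $T$. Then it equals $\nu\chi y_{13}$ in $R'$. Multiplying by $w$ and using \eqref{eq:derived} gives $\nu\chi vy_{14}=0$, so $\nu=0$. The image in $\Lambda$ gives $\mu=0$, and Lemma~\ref{lem:ann}(3) gives $\lambda=0$. So $N_{22}=V_8N_{14}$. In particular $v:N_{14}\to N_{22}$ is non-zero, and its transpose $v:N_{18}\to N_{26}$ is onto.

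If $u^3=0$ in $T$, then $u^3=\nu\chi s_{15}$ in $R'$. The image in $\Lambda$ gives $\nu=0$, contrary to Lemma~\ref{lem:ann}(3). So $u^3$ spans $N_{24}$.

By \eqref{eq:table}, some element $y=vy_{13}+*wy_{12}$ lies in $N_{21}$. Suppose that it is zero in $T$. Then $y=\chi y'$ in $R'$ with $y'\in V_{12}$, and $\chi\cdot uy'=uy=0$. Lemma~\ref{lem:ann}(1) gives $uy'=0$. Since $uC$ and $uy_{12}$ are independent in $Q$, we get $y'=0$. But $y\sim a^3c\ne0$ in $\Lambda$.
\end{proof}

\subsection{The ideal of relations}

\begin{proposition}\label{prop:T}
The kernel $\rel_0$ of $\operatorname{Sym}V\to T$ is generated in degrees at most $35$.
\end{proposition}

\begin{proof}
Let $U=\operatorname{Sym}V/V\rel_0$ and fix $n\ge36$. We must show that $\dim U_n\le\dim T_n=\dim Q_n$.

For $x,y\in T$ of positive degrees, the product in $U$ of lifts of $x$ and $y$ does not depend on the lifts. We denote it $x\circ y$. It is symmetric, and
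\[
x\circ(x'y)=x'\circ(xy)
\]
when all three factors have positive degree. The space $U_n$ is spanned by the $x\circ y$ with $x\in V$ homogeneous, and then $\deg y\ge21$. All products $\circ$ below have total degree $n$.

\emph{Step 1: $x\circ y=0$ for $x\in V$ and $y\in N$.} If $y=x'y'$ with $x'\in V_8$ and $y'\in N$, then $x\circ y=x'\circ(xy')=0$, because $N_{n-8}=0$. By Proposition~\ref{prop:N}, this leaves only $y\in N_{21}$, with $n=36$ and $x=s_{15}$.

Since $N_{27}=N_{28}=0$, we have $s_{15}y_{12}=0$ and $s_{15}y_{13}\sim v^2C$ in $T$. Hence
\[
s_{15}\circ(wy_{12})=w\circ(s_{15}y_{12})=0,\qquad
s_{15}\circ(vy_{13})\sim v\circ(v^2C)=C\circ v^3 .
\]
The last product is zero by the first case, since $v^3\in N_{24}$. This proves Step 1. It follows that, in total degree $n$, the product $x\circ y$ depends only on the images of $x$ and $y$ in $\Tb$.

\emph{Step 2: $U_n=s_{10}\circ Q^{10}_{n-10}+s_{15}\circ Q^{15}_{n-15}$.} By Lemma~\ref{lem:onto}, it suffices to treat $x\circ y$ with $x\in V$ and $y$ in $Q^{10}_m$ or $Q^{15}_m$, where $m\ge21$.

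The space $Q^{10}_m$ is spanned by products $x'y'$ with $x'\in\{w,s_{10},B'\}$ and $y'\in\Tb\cap Q^{10}$. This is seen from the basis in the proof of Lemma~\ref{lem:onto}. For such a product, $xy'$ lies in $Q^{10}$ and has degree at least $25$. So it equals $s_{10}y''$ with $y''\in\Tb\cap Q^{10}$, and
\[
x\circ(x'y')=x'\circ(xy')=s_{10}\circ(x'y'').
\]
For $x=s_{15}$ we have $xy'=0$, so this also shows that $s_{15}\circ Q^{10}_{n-15}=0$.

Now let $y\in Q^{15}_m$ with $m\ne25$. Then $y=s_{15}y'$ with $y'\in\Tb$ of positive degree. This follows from \eqref{eq:table} for $m\le28$ and from Lemma~\ref{lem:onto} for $m\ge29$. So
\[
x\circ y=s_{15}\circ(xy')\in s_{15}\circ Q^{15}_{n-15}.
\]
Finally $Q^{15}_{25}$ is spanned by $v^2w$, and $x\circ(v^2w)=v\circ(xvw)$. Here $xvw\in Q^{15}_{n-8}$ and $n-8\ge28$, which is a case already treated.

Step 2 gives $\dim U_n\le\dim Q^{10}_n+\dim Q^{15}_n$, as required.
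\end{proof}

Let $S$ be the polynomial ring on the $19$ generators, and let $\rel$ be the kernel of $S\to R$.

\begin{theorem}\label{th:main}
The ideal $\rel$ of relations between the $19$ generators of the ring of Siegel modular forms of degree $3$ is generated by its elements of weight at most $70$.
\end{theorem}

\begin{proof}
We may take $\bx$, $\chi$ and a basis of $V$ as the variables of $S$. Tensoring $0\to\rel\to S\to R\to0$ with $S/(\bx,\chi)$ gives an exact sequence
\[
0\to H\to\rel/(\bx,\chi)\rel\to\rel_0\to0 .
\]
By Propositions~\ref{prop:H} and~\ref{prop:T}, the outer terms are generated in degrees at most $35$. By Nakayama's lemma, so is $\rel$. Degree $35$ is weight $70$.
\end{proof}

The weights up to $70$ are those covered by the computation in \cite[\S3.2]{LR}. Combining that computation with Theorem~\ref{th:main} gives the presentation.

\begin{corollary}\label{cor:main}
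The ideal $\rel$ is generated by the $55$ relations of Lercier and Ritzenthaler. Their weights are
\[
\begin{array}{c|cccccccccccccc}
\text{weight}&32&34&36&38&40&42&44&46&48&50&52&54&56&58\\\hline
\text{number}&1&1&2&4&5&5&7&6&8&6&5&2&2&1
\end{array}
\]
\end{corollary}

\begin{remark}
The ring of Teichm\"uller modular forms of genus $3$ is $R\oplus R\chi_9$, where $\chi_9^2\sim\chi_{18}$ \cite{CFG}. Replacing the variable $\chi_{18}$ by a square in the $55$ relations therefore gives a presentation of this ring too.
\end{remark}

\end{document}
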